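\documentclass[11pt,a4paper]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[left=2.5cm,right=2.5cm,top=2cm,bottom=3cm]{geometry}
\usepackage{enumitem}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{theo}{Theorem}
\newtheorem{prop}{Proposition}[section]
\newtheorem{lemma}[prop]{Lemma}
\newtheorem{defi}[prop]{Definition}
\theoremstyle{remark}
\newtheorem*{rem}{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\supp}{supp}

\title{A pathwise proof of the logarithmic limit\\ in a matching type predator-prey model}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider the individual-based model of Costa, Czuppon and Forien, in which two prey types and two predator types interact through a matching rule and mutate with a probability that is a negative power of the carrying capacity $K$. Their main theorem states that, on the time scale $\log K$, the logarithmic population sizes converge to a piecewise affine function, while the densities jump between Lotka-Volterra equilibria. We give a short proof which treats all parameter regimes together. The only probabilistic estimate is a Chernoff bound. It turns the birth-death process into a perturbed differential equation that remains valid for arbitrarily small populations. One Lyapunov inequality then controls every resident equilibrium, hyperbolic or not, and a maximum principle identifies the exponents. The same equation also yields convergence to coexistence after the invasion times accumulate, which was previously known only for a modified model.
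\end{abstract}

\section{Introduction}

When each predator type feeds on a single prey type, rare prey have an advantage, and the two species may chase each other through a series of replacements. Costa, Czuppon and Forien \cite{CCF} study this Red Queen mechanism in a birth-death process with logistic competition. Their mutation probabilities are powers of the carrying capacity $K$, a regime developed in \cite{DM,BCS,CMT,CKS}. Their main result \cite[Theorem 2]{CCF} describes the exponents of the four population sizes, and the successive resident equilibria, on the time scale $\log K$.

The proof in \cite{CCF} follows the scheme of \cite{CMT,CKS}. Small populations are enclosed between branching processes with immigration, whose asymptotics are taken from \cite{CMT}. Each kind of resident equilibrium then needs its own stability argument. These are an exponential moment bound for a matching pair, exit estimates for logistic processes for a non-matching pair, and a martingale analysis of proportions, adapted from \cite{CCLLS}, for a line of equilibria. Accordingly, the parameter space is divided into five cases.

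In this article we prove the theorem without couplings, branching processes or martingales, and without this division. The argument rests on three observations.
\begin{itemize}
\item If the Poisson processes driving the model are interpolated on a grid of mesh $(\log K)^6$, each population changes by only $O((\log K)^6)$ individuals. The new path solves a differential equation whose growth rates are accurate to $O((\log K)^{-2})$. From then on, everything is deterministic.
\item Near a resident equilibrium, Volterra's Lyapunov function minus a multiple of the invader's density does not increase. Hence the path can leave the equilibrium only along its unique unstable orbit.
\item The exponents are uniformly Lipschitz, so we can pass to the limit before identifying them. No approximation errors have to be carried from one invasion to the next.
\end{itemize}

Several ingredients are classical or borrowed. The Poisson time change, and the idea of approximating the driving processes instead of the population, are due to Kurtz \cite{Kurtz,EK}. The Lyapunov function is Volterra's (see \cite{HS}). It is used in \cite{CCF}, as is the monotonicity of proportions in systems with three types. The time integral of an invading population is controlled by a linear function in \cite{CCLLS,CCF}, and our corrected Lyapunov function builds on that idea. Taking limits of time-shifted paths is the method of asymptotic pseudotrajectories \cite{BH}. Compactness and maximum principles for exponents appear in \cite{CMMT}, for supercritical populations without competition. Max-affine formulas for deterministic Lotka-Volterra systems with mutation are found in \cite{KB}.

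The proof of the theorem consists of Section~\ref{sec:proof} and the two appendices. Apart from elementary analysis, it uses only the time change representation and the Chernoff bound. Section~\ref{sec:acc} is a by-product and is not needed for the theorem.

\section{The predator-prey model with matching types}

\subsection{Individual-based model}

We number the prey of types $0,1$ and the predators of types $0,1$ by $j=1,2,3,4$, and write a vector of densities as $z=(z_1,z_2,z_3,z_4)=(n_0,n_1,h_0,h_1)$. The other type in the same species as $j$ is denoted by $j'$. Fix positive constants $b,d,c,p,\beta,\delta,\gamma,\rho,m$ with $b>d$, and $v,\vartheta\in(0,1)$. The per capita birth and death rates and the scaling parameters are as follows.
\begin{center}
\renewcommand{\arraystretch}{1.3}
\begin{tabular}{|l|c|c|c|c|}
\hline
\textbf{Population} & $b_j(z)$ & $d_j(z)$ & $m_j$ & $v_j$\\
\hline
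prey of type $i$ & $b$ & $d+c(n_0+n_1)+ph_i$ & $1$ & $v$\\
\hline
predator of type $i$ & $\beta+\rho n_i$ & $\delta+\gamma(h_0+h_1)$ & $m$ & $\vartheta$\\
\hline
\end{tabular}
\end{center}
Put $K_j=K^{m_j}$ and $\mu_j=K_j^{-v_j}$. The population is a Markov jump process $Z^K$ in $\mathbb N^4$, with densities $z^K_j=Z^K_j/K_j$. Its $j$-th coordinate increases and decreases by one at the respective rates
\begin{equation}\label{eq:rates}
B_j=(1-\mu_j)\,b_j(z^K)Z^K_j+\mu_j\,b_{j'}(z^K)Z^K_{j'},\qquad D_j=d_j(z^K)Z^K_j .
\end{equation}
This is the model of \cite{CCF}.

\subsection{Large population limit}

With $g_j=b_j-d_j$, the associated Lotka-Volterra system on $\R_+^4$ is
\begin{equation}\label{eq:LV}
\dot z=F(z),\qquad F_j(z)=z_j\,g_j(z).
\end{equation}
We write $\phi_t$ for its flow. The support $\supp z=\{j:z_j>0\}$ of a solution does not depend on time. Within a species, the growth rates satisfy
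\begin{equation}\label{eq:diff}
g_1-g_2=p(h_1-h_0),\qquad g_3-g_4=\rho(n_0-n_1).
\end{equation}
Set
\[
\bar n=\frac{b-d}{c},\qquad \bar h=\frac{\beta-\delta}{\gamma},\qquad
\hat n=\frac{\gamma(c\bar n-p\bar h)}{c\gamma+p\rho},\qquad
\hat h=\frac{c(\gamma\bar h+\rho\bar n)}{c\gamma+p\rho}.
\]
The \emph{non-matching} equilibria $(\bar n,0,0,\bar h)$ and $(0,\bar n,\bar h,0)$ exist when $\bar h>0$. The \emph{matching} equilibria $(\hat n,0,\hat h,0)$ and $(0,\hat n,0,\hat h)$ exist when $\hat n,\hat h>0$. In both situations $\hat h>0$, and we assume this throughout.

Let $\zeta\in\R_+^4$ be an equilibrium. We call the types in $\supp\zeta$ its \emph{residents}, and the types with $g_j(\zeta)>0$ its \emph{invaders}. We say that $\zeta$ is \emph{simple} if it has at most one invader.

\paragraph{The Lyapunov function.}
Let $A$ be the Jacobian matrix of the affine map $g$, and let $w=(1/p,1/p,1/\rho,1/\rho)$. With these weights the predation terms cancel:
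\begin{equation}\label{eq:q}
\sum_j w_jy_j(Ay)_j=-q(y),\qquad q(y):=\frac cp(y_1+y_2)^2+\frac\gamma\rho(y_3+y_4)^2 .
\end{equation}
For an equilibrium $\zeta$ and for $z\in\R_+^4$ with $\supp z\supset\supp\zeta$, define
\[
V_\zeta(z)=\sum_j w_j\Bigl(z_j-\zeta_j-\zeta_j\log\frac{z_j}{\zeta_j}\Bigr),
\]
where the logarithmic term is omitted if $\zeta_j=0$. This function is continuous and vanishes at $\zeta$, and on bounded sets it is at least a positive multiple of $|z-\zeta|^2$. Since $g(z)=g(\zeta)+A(z-\zeta)$ and $\zeta_jg_j(\zeta)=0$,
\begin{equation}\label{eq:V}
\nabla V_\zeta(z)\cdot F(z)=\sum_j w_j(z_j-\zeta_j)g_j(z)=-q(z-\zeta)+\sum_j w_j\,g_j(\zeta)\,z_j .
\end{equation}
Taking $\zeta=0$, so that $V_0(z)=\sum_jw_jz_j$, we find $R_0$ such that
\begin{equation}\label{eq:bounded}
\nabla V_0(z)\cdot F(z)\le-1\quad\text{whenever } V_0(z)\ge R_0 .
\end{equation}
In particular, solutions of \eqref{eq:LV} are bounded for $t\ge0$, uniformly over bounded sets of initial points.

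\paragraph{Systems with two or three types.}

\begin{prop}\label{prop:conv}
Consider a solution of \eqref{eq:LV} whose support meets both species and misses at least one type. As $t\to\infty$ it converges to a simple equilibrium, and no type in the support of the solution is an invader of this equilibrium.
\end{prop}
\noindent
The proof is in Section~\ref{app:conv}. Applied to constant solutions, the proposition shows that matching and non-matching equilibria are simple.

\begin{prop}\label{prop:psi}
Let $\zeta$ be a simple equilibrium with an invader $J$, let $S=\supp\zeta\cup\{J\}$, and let $e_J$ be the $J$-th basis vector. Then $S$ meets both species, and
\[
\Psi_J(\zeta):=\lim_{a\downarrow0}\,\lim_{t\to\infty}\phi_t(\zeta+ae_J)
\]
exists and is a simple equilibrium with support in $S$.
\end{prop}

The next statement says that approximate solutions also move from $\zeta$ to $\Psi_J(\zeta)$.

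\begin{prop}\label{prop:exit}
For every simple equilibrium $\zeta$ there are $\eta,\lambda,C>0$ with the following property. Let $u^K:[\sigma_K,T_K]\to\R_+^4$ be uniformly bounded, absolutely continuous paths such that, as $K\to\infty$ along a sequence,
\[
u^K(\sigma_K)\to\zeta,\qquad \int_{\sigma_K}^{T_K}|\dot u^K-F(u^K)|\,dt\to0 .
\]
Let $\theta_K=\inf\{t\ge\sigma_K:|u^K(t)-\zeta|\ge\eta\}\wedge T_K$.
\begin{enumerate}[label=\roman*)]
\item Uniformly in $t\in[\sigma_K,\theta_K]$, we have $|u^K(t)-\zeta|^2\le Ce^{-\lambda(\theta_K-t)}+o(1)$.
\item Suppose that $T_K-\theta_K\to\infty$. Then $\theta_K-\sigma_K\to\infty$, the equilibrium $\zeta$ has an invader $J$, and $\liminf u^K_J(\theta_K)>0$. Moreover, along a subsequence, there are times $\sigma'_K\in[\theta_K,T_K]$ with $\sigma_K'-\theta_K=o(\log K)$ and $u^K(\sigma'_K)\to\Psi_J(\zeta)$.
\end{enumerate}
\end{prop}
\noindent
Propositions~\ref{prop:psi} and~\ref{prop:exit} are proved together in Section~\ref{app:exit}.

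\subsection{A pathwise differential equation}

The following lemma contains all the probability that we need. We write
\[
\eps=(\log K)^{-2},\qquad L=(\log K)^6 .
\]
Constants, including those implied by $O(\cdot)$, do not depend on $K$, on time or on the outcome.

\begin{lemma}\label{lem:path}
Fix $T>0$ and assume that $z^K(0)$ converges in probability to a deterministic point. There are events $\Omega_K$, with probability tending to $1$, on which the following holds. There is a continuous, piecewise affine path $U^K$ on $[0,T\log K]$ such that $u^K:=(U^K_j/K_j)_j$ is bounded by a constant, and
\begin{gather}
L\le U^K_j-Z^K_j\le 9L,\label{eq:close}\\
\dot U^K_j=\bigl(g_j(u^K)+O(\eps)\bigr)U^K_j+\varphi_j\,\mu_jU^K_{j'}+O(L)\qquad\text{a.e.},\label{eq:U}
\end{gather}
where $\varphi_j=\varphi_j^K(t)$ lies between two positive constants. In particular,
\begin{equation}\label{eq:u}
\dot u^K=F(u^K)+O(\eps).
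\end{equation}
\end{lemma}
\noindent
The proof is in Appendix~\ref{app:path}. Since $\eps\log K\to0$, the integral of the error in \eqref{eq:u} over $[0,T\log K]$ tends to $0$, as Proposition~\ref{prop:exit} requires.

\section{Limit at the mutation scale}

\subsection{Definition of the limiting process}

The exponents of the population sizes are
\[
X^K_j(t)=\frac{\log(1+Z^K_j(t))}{\log K_j},\qquad j=1,\dots,4 .
\]
In \cite{CCF} they are called $X_0^K,X_1^K,Y_0^K,Y_1^K$.

\paragraph{Assumptions on the initial conditions.}
In probability, $z^K(0)$ converges to a matching or non-matching equilibrium $\zeta^0$, and $X^K(0)$ converges to some $x^0\in[0,1]^4$. Necessarily, $x_j^0=1$ for the residents of $\zeta^0$.

\begin{defi}\label{def:limit}
Set $s_0=0$ and $x_j(0)=x^0_j\vee(1-v_j)$. Given $s_k<\infty$, $\zeta^k$ and $x(s_k)$, let
\[
r_j=g_j(\zeta^k)/m_j,\qquad \ell_j(t)=x_j(s_k)+r_j(t-s_k).
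\]
If $\zeta^k$ has no invader, set $s_{k+1}=s_{k+2}=\dots=\infty$. If it has the invader $J$, set
\[
s_{k+1}=s_k+\frac{1-x_J(s_k)}{r_J},\qquad \zeta^{k+1}=\Psi_J(\zeta^k).
\]
Between $s_k$ and $s_{k+1}$, define
\begin{equation}\label{eq:x}
x_j(t)=\ell_j(t)\vee\bigl(\ell_{j'}(t)-v_j\bigr)\vee0 .
\end{equation}
Finally, let $\tilde z(t)=\zeta^k$ on $[s_k,s_{k+1})$, and let $\tau_*=\lim_k s_k$.
\end{defi}

By induction, $\zeta^k$ is simple, its residents have exponent $1$ at time $s_k$, and
\begin{equation}\label{eq:range}
1-v_j\le x_j(s_k)\le1\quad\text{for all } j.
\end{equation}
Indeed, all the $\ell_j$ are at most $1$ until $s_{k+1}$, and at that time they equal $1$ on $\supp\zeta^k\cup\{J\}$. By Proposition~\ref{prop:psi}, this set meets both species and contains $\supp\zeta^{k+1}$, and $\zeta^{k+1}$ is simple. It follows from \eqref{eq:range} that $x$ is continuous, and that $x_J=\ell_J$ on $[s_k,s_{k+1}]$.

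The right-hand side of \eqref{eq:x} solves the following reflection problem on $[s_k,\infty)$:
\begin{equation}\label{eq:R}
\left\{
\begin{aligned}
&x_j\ge(x_{j'}-v_j)^+,\qquad \dot x_j\ge r_j\ \text{ a.e.},\\
&\dot x_j=r_j\ \text{ a.e. on }\{x_j>(x_{j'}-v_j)^+\}.
\end{aligned}\right.
\end{equation}
The first inequality is immediate. The second holds because $x_j$ is convex, lies above $\ell_j$, and equals $\ell_j$ at $s_k$. Finally, where $x_j>(x_{j'}-v_j)^+\ge(\ell_{j'}-v_j)^+$, we have $x_j=\ell_j$ locally.

\begin{rem}
This is the limit of \cite[Definition 3.2]{CCF}, where the exponents are specified by the relation
\[
x_j(t)=\sup_{s\in[s_k,t]:\,x_j(s)>0}\{x_j(s)+r_j(t-s)\}\vee(x_{j'}(t)-v_j)\vee0 .
\]
Since $s=t$ is allowed in the supremum, the relation has to be read as defining its smallest solution. That solution is \eqref{eq:x}: it satisfies the relation by \eqref{eq:R}, and every solution dominates it because $x_j(s_k)>0$. The construction in \cite{CCF} also stops if two invaders reach $1$ together, or if an exponent reaches $0$ at an invasion time. Neither can happen, by simplicity and \eqref{eq:range}. Thus $\tau_*$ is the same.
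\end{rem}

\subsection{Main result}

\begin{theo}\label{thm:main}
Under the above assumptions on the initial conditions, let $T\in(0,\tau_*)$. Then, in probability as $K\to\infty$:
\begin{enumerate}[label=\roman*)]
\item $X^K(t\log K)\to x(t)$ uniformly on $[1/\log K,T]$, and uniformly on $[0,T]$ if $x^0_j\ge1-v_j$ for all $j$;
\item $z^K(t\log K)\to\tilde z(t)$ uniformly on compact subsets of $[0,T]\setminus\{s_k,k\ge0\}$.
\end{enumerate}
\end{theo}

This contains \cite[Theorem 2]{CCF}, whose second assertion is likewise meant on the time scale $\log K$. The condition $x_j^0\ge1-v_j$ is implicit there: it is forced by the above relation at $t=0$, and without it the exponents jump at time $0$. Our statement covers cases A to E of \cite{CCF} and the boundaries between them. It also allows a non-resident to start with exponent $1$.

\section{Convergence of the exponents}\label{sec:proof}

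Shrink the events $\Omega_K$ of Lemma~\ref{lem:path}, keeping their probability tending to $1$, so that the initial conditions converge uniformly on them. Take any sequence $K\to\infty$ and, for each $K$, any outcome in $\Omega_K$. It suffices to prove that these deterministic paths have the stated limits along a subsequence. We therefore extract subsequences freely. Since $T<\tau_*$ is arbitrary, it is also enough to prove ii) with $[0,T)$ in place of $[0,T]$.

Define
\[
\xi^K_j(t)=\frac{\log U^K_j(t\log K)}{\log K_j}.
\]
By \eqref{eq:close}, both $u^K-z^K$ and $\xi^K-X^K(\cdot\,\log K)$ tend to $0$ uniformly, so we may work with $u^K$ and $\xi^K$. Dividing \eqref{eq:U} by $U_j^K$ gives
\begin{equation}\label{eq:xi}
m_j\dot\xi^K_j=g_j\bigl(u^K(t\log K)\bigr)+O(\eps)+\varphi_j\,K_j^{\xi^K_{j'}-v_j-\xi^K_j}+O\bigl(LK_j^{-\xi^K_j}\bigr).
\end{equation}

\subsection{Compactness}

\begin{lemma}\label{lem:compact}
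For any $T>0$, along a subsequence, $\xi^K$ converges uniformly on $[1/\log K,T]$ to a Lipschitz function $\xi$ on $[0,T]$ with
\[
\xi(0)=x(0),\qquad (\xi_{j'}-v_j)^+\le\xi_j\le1 .
\]
If $x^0_j\ge1-v_j$ for all $j$, the convergence is uniform on $[0,T]$.
\end{lemma}

\begin{proof}
Drop the superscript $K$ and let $W=U_j+U_{j'}$. Since $U_j\ge L$, equation \eqref{eq:U} gives
\[
|\dot W|\le CW,\qquad -CU_j+C^{-1}\mu_jW\le\dot U_j\le CU_j+C\mu_jW .
\]
By Gronwall's lemma, for $0\le t\le1$,
\begin{equation}\label{eq:gronwall}
W(s+t)\asymp W(s),\qquad U_j(s+t)\asymp U_j(s)+t\mu_jW(s),
\end{equation}
where $\asymp$ means that the ratio lies between two positive constants.

Taking $t=1$ shows that $\mu_jU_{j'}\le CU_j$ from time $1$ on. Hence the right-hand side of \eqref{eq:xi} is bounded on $[1/\log K,T]$, and the Arzel\`a-Ascoli theorem provides $\xi$. The bounds on $\xi_j$ follow from $\mu_jU_{j'}\le CU_j$ and $L\le U_j\le CK_j$.

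Now take $s=0$ in \eqref{eq:gronwall}. Each species has a resident in $\zeta^0$, so $W(0)\asymp K_j$. Therefore $\xi^K_j(1/\log K)\to x^0_j\vee(1-v_j)=x_j(0)$. If $x_j^0\ge1-v_j$, the same estimate gives $\xi^K_j\to x_j(0)$ uniformly on $[0,1/\log K]$.
\end{proof}

\subsection{Uniqueness for the reflection problem}

\begin{lemma}\label{lem:unique}
Two Lipschitz solutions $\xi$ and $x$ of \eqref{eq:R} on an interval $[s,s']$ that agree at $s$ are equal.
\end{lemma}

\begin{proof}
Let $M=\max_j(\xi_j-x_j)$, and call $j$ \emph{free} at time $t$ if $\xi_j>(\xi_{j'}-v_j)^+$ at that time. Whenever $M>0$, the maximum is attained by a free index. Indeed, suppose that it is attained by an index $j$ which is not free. Then $\xi_j>x_j\ge0$, so $\xi_{j'}=\xi_j+v_j$. Thus $j'$ is free, and it also attains the maximum because $x_{j'}\le x_j+v_j$.

At almost every time with $M>0$ we therefore have $\dot M=\dot\xi_i-\dot x_i\le r_i-r_i=0$ for some free index $i$. Since $M(s)=0$, we get $M\le0$. Now exchange $\xi$ and $x$.
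\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}}

Let $\xi$ be given by Lemma~\ref{lem:compact}. We prove the following by induction, for every $k$ with $s_k<T$:
\begin{quote}
$\xi=x$ on $[0,s_k]$ and, along a subsequence, there are times $\sigma_K$ with $\sigma_K/\log K\to s_k$ and $u^K(\sigma_K)\to\zeta^k$.
\end{quote}
For $k=0$ take $\sigma_K=0$. Assume the statement for $k$. By \eqref{eq:u}, Proposition~\ref{prop:exit} applies with $\zeta=\zeta^k$ and $T_K=T\log K$. Along a subsequence, $\theta_K/\log K$ converges to some $\theta\in[s_k,T]$.

\medskip\noindent\textbf{Step 1: The densities.}
By Proposition~\ref{prop:exit}~i),
\begin{equation}\label{eq:dens}
u^K(t\log K)\to\zeta^k\quad\text{locally uniformly on }(s_k,\theta).
\end{equation}

\noindent\textbf{Step 2: The exponents.}
We pass to the limit in \eqref{eq:xi} on $(s_k,\theta)$, using \eqref{eq:dens}. On the open set $\{\xi_j>0\}$, the last term tends to $0$ locally uniformly and the mutation term is nonnegative. Hence $\dot\xi_j\ge r_j$ a.e.\ there. On the open set $\{\xi_j>(\xi_{j'}-v_j)^+\}$, the mutation term also tends to $0$, so that $\dot\xi_j=r_j$.

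If $r_j>0$, then $\xi_j$ is positive at $s_k$ by \eqref{eq:range}, and increases while it is positive. So it never vanishes. If $r_j\le0$, then $\dot\xi_j=0\ge r_j$ a.e.\ on $\{\xi_j=0\}$. Thus $\xi$ solves \eqref{eq:R} on $[s_k,\theta]$, and by Lemma~\ref{lem:unique} it is given there by \eqref{eq:x}.

If there is an invader $J$, then $\ell_J(\theta)\le\xi_J(\theta)\le1$, which means $\theta\le s_{k+1}$. If there is none, $s_{k+1}=\infty$. In both cases $\theta\le s_{k+1}$ and $\xi=x$ on $[0,\theta]$.

\medskip\noindent\textbf{Step 3: The invasion.}
If $\theta=T$, the proof is complete. Otherwise $T_K-\theta_K\to\infty$, and Proposition~\ref{prop:exit}~ii) applies. There is an invader $J$, the times $\theta_K$ tend to infinity, and $u_J^K(\theta_K)$ is bounded away from $0$. Hence $x_J(\theta)=\xi_J(\theta)=1$, that is, $\theta=s_{k+1}$. The times $\sigma'_K$ satisfy $\sigma'_K/\log K\to s_{k+1}$ and $u^K(\sigma_K')\to\zeta^{k+1}$. This is the statement for $k+1$.

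\medskip
Since $T<\lim_k s_k$, we reach $\theta=T$ after finitely many steps. Then $\xi=x$ on $[0,T]$, which proves i), and \eqref{eq:dens} proves ii). \qed

\section{Behaviour at the accumulation point}\label{sec:acc}

In cases A and B of \cite{CCF}, the invasion times accumulate and all four exponents tend to $1$. Convergence to coexistence after that time is proved in \cite[Section 6]{CCF} for a model with modified competition, and left open for the original one. Lemma~\ref{lem:path} settles the question.

\begin{prop}\label{prop:acc}
In the setting of Theorem~\ref{thm:main}, assume that \eqref{eq:LV} has a positive equilibrium $z^*=(n^*,n^*,h^*,h^*)$, that $0<\tau_*<\infty$, and that $x_j(t)\to1$ as $t\uparrow\tau_*$ for all $j$. Let $\tau_*<s<T$. Then, in probability, $X_j^K(t\log K)\to1$ uniformly on $[\tau_*,T]$ and $z^K(t\log K)\to z^*$ uniformly on $[s,T]$.
\end{prop}

\begin{proof}
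We argue along subsequences, as in Section~\ref{sec:proof}. Write $V=V_{z^*}$. Since $u^K$ is bounded,
\[
V\bigl(u^K(t\log K)\bigr)=\log K\sum_jw_jz^*_jm_j\bigl(1-\xi_j^K(t)\bigr)+O(1).
\]
By Lemma~\ref{lem:compact} and Theorem~\ref{thm:main}, this is $o(\log K)$ at $t=\tau_*$. As long as all $\xi_j^K\ge1/2$, equations \eqref{eq:U} and \eqref{eq:V} give
\begin{equation}\label{eq:dV}
\frac d{dt}V(u^K)=\sum_jw_j(u_j^K-z_j^*)\frac{\dot U^K_j}{U^K_j}\le-q(u^K-z^*)+O(\eps),
\end{equation}
because the $j$-th mutation term contributes at most $w_j\varphi_j\mu_ju^K_{j'}=O(\eps)$. So $V(u^K)$ remains $o(\log K)$. Since $\xi_j^K\le1+o(1)$, all the exponents remain $1+o(1)$, and \eqref{eq:dV} holds on the whole of $[\tau_*\log K,T\log K]$.

The integral of $q(u^K-z^*)$ over this interval is therefore $o(\log K)$. Hence it is $o(1)$ over some $[t_K,t_K+1]\subset[\tau_*\log K,s\log K]$. Along a subsequence, $u^K(t_K+\cdot)$ converges on $[0,1]$ to a solution of \eqref{eq:LV} with $q(z-z^*)=0$, that is, $z=z^*+(a,-a,\alpha,-\alpha)$. For such a solution, \eqref{eq:LV} reduces to
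\[
a\alpha=0,\qquad \dot a=-pn^*\alpha,\qquad \dot\alpha=\rho h^*a .
\]
Differentiating the first equation gives $\rho h^*a^2=pn^*\alpha^2$, so $a=\alpha=0$. Thus $V(u^K(t_K))\to0$, and by \eqref{eq:dV}, $V(u^K)$ stays $o(1)$ until $T\log K$.
\end{proof}

\appendix

\section{Proofs for the deterministic system}

\subsection{Proof of Proposition~\ref{prop:conv}}\label{app:conv}

Up to exchanging the labels $0$ and $1$ in both species, the solution $z$ is of one of two kinds. For each kind we choose a reference equilibrium $\zeta$.
\begin{enumerate}[label=(\alph*)]
\item $n_1>0$, $h_0>0$ and $h_1=0$. Take $\zeta=(0,\bar n,\bar h\vee0,0)$.
\item $n_0>0$, $h_0>0$ and $n_1=0$. Take $\zeta=(\hat n,0,\hat h,0)$ if $\hat n>0$. Otherwise $p\bar h\ge c\bar n$, and we take $\zeta=(0,0,\bar h,0)$.
\end{enumerate}
In each case $\supp\zeta\subset\supp z$, and $g_j(\zeta)\le0$ for all $j\in\supp z$. By \eqref{eq:V}, $\frac d{dt}V_\zeta(z)\le-q(z-\zeta)$. So $q(z(t)-\zeta)$ is integrable on $[0,\infty)$. Being Lipschitz, it tends to $0$, which means that the totals $n_0+n_1$ and $h_0+h_1$ converge. By \eqref{eq:diff}, the ratio $n_0/n_1$ is nonincreasing in case (a), and $h_1/h_0$ is nonincreasing in case (b). Hence $z(t)$ converges, and its limit is an equilibrium.

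A type in $\supp z$ cannot have a positive growth rate at the limit, since $z$ is bounded. Moreover, \eqref{eq:diff} gives $g_1\le g_2$ in case (a) and $g_4\le g_3$ in case (b). So the only possible invader is $j=4$ in case (a), and $j=2$ in case (b). \qed

\subsection{The escape orbit}

Let $\zeta$ be a simple equilibrium with invader $J$, and let $S=\supp\zeta\cup\{J\}$. We call \emph{escape orbit} a solution of \eqref{eq:LV} on $\R$ with $z_J>0$ and $|z(t)-\zeta|=O(e^{\kappa t})$ as $t\to-\infty$, for some $\kappa>0$. The uniqueness below is an instance of the unstable manifold theorem, but the direct proof is short.

\begin{lemma}\label{lem:escape}
The set $S$ meets both species and misses a type. Every escape orbit has support $S$, and any two differ by a time shift.
\end{lemma}

\begin{proof}
If $\zeta$ has no predator, the two prey have the same growth rate by \eqref{eq:diff}, so the unique invader is a predator. Likewise, if $\zeta$ has no prey, the invader is a prey. Thus $S$ meets both species. If $S$ contained all types, both types of the species not containing $J$ would have growth rate $0$ at $\zeta$. Then \eqref{eq:diff} would give $\zeta_J=\zeta_{J'}>0$, which is false.

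Along an escape orbit, $g_j(z(t))-g_j(\zeta)$ is integrable at $-\infty$. So $z_j(t)e^{-g_j(\zeta)t}$ has a limit as $t\to-\infty$, and this limit is positive unless $z_j\equiv0$. For $j\notin S$ the limit is $0$, because $\zeta_j=0$ and $g_j(\zeta)\le0$. Hence the support is $S$. For a resident the limit is $\zeta_j$, and for $j=J$ a time shift makes it equal to $1$.

Let $z$ and $\check z$ be two escape orbits normalised in this way. Put $y_j=\log(z_j/\check z_j)$ for $j\in S$, and $y_j=0$ otherwise. Then $y(t)\to0$ as $t\to-\infty$. Let $Y(t)=\sup_{s\le t}|y(s)|$ and $\hat y=(\zeta_jy_j)_j$. For $t\le0$, the mean value theorem gives $z-\check z=\hat y+O(e^{\kappa t}Y)$. Therefore
\begin{equation}\label{eq:y}
\dot y_j=(A\hat y)_j+O(e^{\kappa t}Y),\qquad j\in S .
\end{equation}
By \eqref{eq:q},
\[
\frac d{dt}\sum_jw_j\zeta_jy_j^2=-2q(\hat y)+O(e^{\kappa t}Y^2)\le Ce^{\kappa t}Y^2 .
\]
Integrating from $-\infty$ yields $\hat y=O(e^{\kappa t/2}Y)$. Inserting this in \eqref{eq:y} and integrating again, we get $Y(t)\le Ce^{\kappa t/2}Y(t)$. Thus $Y(t)=0$ for very negative $t$, and $z=\check z$.
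\end{proof}

\subsection{Proof of Propositions~\ref{prop:psi} and~\ref{prop:exit}}\label{app:exit}

If $\zeta$ has an invader $J$, set $\lambda=g_J(\zeta)/2$. Choose $\eta$ so small that, on the ball $|z-\zeta|\le\eta$, the resident coordinates are bounded away from $0$ and $g_J\ge\lambda$. If there is no invader, set $\lambda=1$ and omit all terms involving $J$. Write $E^K=|\dot u^K-F(u^K)|$.

\paragraph{Step 1: Inside the ball.}
On $[\sigma_K,\theta_K]$, identity \eqref{eq:V} and the choice of $\eta$ give
\[
\frac d{dt}V_\zeta(u^K)\le2\lambda w_Ju^K_J+CE^K,\qquad \dot u^K_J\ge\lambda u_J^K-E^K .
\]
Hence the derivative of $V_\zeta(u^K)-2w_Ju_J^K$ is at most $CE^K$. Integrate this bound from $\sigma_K$ to $t$, and integrate the second inequality from $t$ to $\theta_K$. We obtain, uniformly on $[\sigma_K,\theta_K]$,
\begin{equation}\label{eq:key}
|u^K(t)-\zeta|^2\le Cu_J^K(t)+o(1),\qquad u_J^K(t)\le e^{-\lambda(\theta_K-t)}u^K_J(\theta_K)+o(1).
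\end{equation}
This proves i).

\paragraph{Step 2: Leaving the ball.}
Suppose that $T_K-\theta_K\to\infty$. Then $|u^K(\theta_K)-\zeta|=\eta$ for large $K$. By \eqref{eq:key}, there is an invader and $\liminf u_J^K(\theta_K)>0$.

By Gronwall's lemma, $u^K(\sigma_K+\cdot)$ converges locally uniformly to the constant solution $\zeta$, so $\theta_K-\sigma_K\to\infty$. The shifted paths $u^K(\theta_K+\cdot)$ are thus defined on intervals exhausting $\R$. They are bounded, and they satisfy the integral form of \eqref{eq:LV} up to a uniform error $o(1)$. By the Arzel\`a-Ascoli theorem, a subsequence converges locally uniformly to a solution $z$ on $\R$. By \eqref{eq:key}, $z$ is an escape orbit.

By Lemma~\ref{lem:escape} and Proposition~\ref{prop:conv}, $z(t)$ converges as $t\to\infty$ to a simple equilibrium $\zeta'$. This limit depends only on $\zeta$, its support lies in $S$, and it has no invader in $S$. If $t_K\to\infty$ slowly enough, the times $\sigma_K'=\theta_K+t_K$ satisfy $\sigma_K'\le T_K$, $t_K=o(\log K)$ and $u^K(\sigma'_K)\to\zeta'$. This proves ii) with $\zeta'$ in place of $\Psi_J(\zeta)$.

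\paragraph{Step 3: Identification of $\zeta'$.}
Let $\zeta$ have the invader $J$. Take any sequence $a_K\downarrow0$ and the exact solutions $u^K(t)=\phi_t(\zeta+a_Ke_J)$, with $\sigma_K=0$. They leave the ball in finite time, since $\dot u_J^K\ge\lambda u_J^K$ inside it. So Step 2 applies, with $T_K$ large enough. In particular $\zeta'$ is well defined, and $u^K(\sigma_K')\to\zeta'$ along a subsequence.

These solutions have support $S$, so they converge as $t\to\infty$ by Proposition~\ref{prop:conv}. As $\zeta'$ has no invader in $S$, identity \eqref{eq:V} shows that $V_{\zeta'}(u^K(t))$ is nonincreasing. It is $o(1)$ at time $\sigma'_K$, so $\lim_{t\to\infty}u^K(t)=\zeta'+o(1)$. The sequence $(a_K)$ was arbitrary, and hence $\Psi_J(\zeta)$ exists and equals $\zeta'$. Together with Lemma~\ref{lem:escape}, this proves both propositions. \qed

\section{Proof of the pathwise equation}\label{app:path}

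We prove Lemma~\ref{lem:path}. By the time change representation of Markov jump processes \cite[Chapter 6, Theorem 4.1]{EK}, we may write
\[
Z^K_j(t)=Z^K_j(0)+P_j^+\Bigl(\int_0^tB_j\,ds\Bigr)-P_j^-\Bigl(\int_0^tD_j\,ds\Bigr),
\]
where the $P_j^\pm$ are eight independent Poisson processes of rate one. We call the eight integrals \emph{clocks}.

A Poisson variable of mean $L$ differs from $L$ by more than $\eps L$ with probability at most $2e^{-\eps^2L/3}=2e^{-(\log K)^2/3}$, by the Chernoff bound. Fix $R>R_0$ so large that $V_0(z^K(0))\le R-1$ with probability tending to $1$. Let $\Omega_K$ be the event that this inequality holds and that
\[
\bigl|P_j^\pm((k+1)L)-P_j^\pm(kL)-L\bigr|\le\eps L
\]
for all eight processes and all integers $0\le k\le K^{m+2}$. By a union bound, the probability of $\Omega_K$ tends to $1$.

Let $\Lambda_j^\pm$ be the piecewise affine interpolation of $P_j^\pm$ at the multiples of $L$. On $\Omega_K$, and on the interval $[0,K^{m+2}]$, its slopes lie in $[1-\eps,1+\eps]$ and $|\Lambda_j^\pm-P_j^\pm|\le2L$. Define
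\[
U^K_j(t)=5L+Z^K_j(0)+\Lambda_j^+\Bigl(\int_0^tB_j\,ds\Bigr)-\Lambda_j^-\Bigl(\int_0^tD_j\,ds\Bigr).
\]
Let $t_1$ be the first time at which $t=T\log K$, or $V_0(u^K)=R$, or a clock reaches $K^{m+2}$. On $[0,t_1]$ the bounds \eqref{eq:close} hold. So $0\le z_j^K\le u_j^K$, and both paths are bounded in terms of $R$. Moreover,
\[
\dot U_j^K=(1+O(\eps))B_j-(1+O(\eps))D_j .
\]
Substitute \eqref{eq:rates}, and use $\mu_j=O(\eps)$, $Z^K=U^K+O(L)$ and $z^K=u^K+O(\eps)$. This gives \eqref{eq:U} with $\varphi_j=(1+O(\eps))\,b_{j'}(z^K)$, which lies between two positive constants. Dividing by $K_j$ gives \eqref{eq:u}.

It remains to check that $t_1=T\log K$ for large $K$. Before $t_1$ the rates are $O(K^{m+1})$, so no clock reaches $K^{m+2}$. By \eqref{eq:bounded} and \eqref{eq:u}, $V_0(u^K)$ decreases whenever it exceeds $R_0$. It starts below $R$, so it does not reach $R$. \qed

\end{document}
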